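# Exact asymptotics of rapidity gaps and of parton ancestry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large-rapidity form of the gap distribution that solves the Kovchegov-Levin equation with the full leading-order dipole kernel, for onium sizes ranging from the saturation region to the edge of the scaling window. The same argument proves the low-temperature overlap law conjectured by Derrida and Mottishaw, for dipoles and for branching Brownian motion. It also shows that the constant usually quoted for the common ancestor of the two leading particles is too large. The first subleading term is obtained by a formal expansion.

## 1 Introduction

When a quark-antiquark pair, or onium, hits a large nucleus at high energy, the nucleus sometimes emerges unbroken, separated from the debris by an empty range of rapidity. At total rapidity $y$, the size $y_0$ of this gap is distributed according to the Kovchegov-Levin (KL) equation [1].

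Mueller and Munier [2,3] argued that, for onia much smaller than the inverse saturation scale but inside the scaling window, the distribution is proportional to $[y/y_0(y-y_0)]^{3/2}$. Le, Mueller and Munier [4] then obtained its normalization from a phenomenological model with a single large fluctuation. For much larger onia, Mueller [5] has argued that high-mass diffraction is strongly suppressed. To our knowledge, the asymptotic law has not been proved, and no formula covers the transition to saturation.

A second problem concerns particles that diffuse and branch. Derrida and Mottishaw [6] predicted the same power law for the age of the last common ancestor of two particles drawn with low-temperature Gibbs weights. This is still stated as a conjecture in Ref. [7]. They also proposed a constant for the two leading particles, which Ref. [3] uses in its comparison with diffraction.

We solve both problems. Theorem 1 proves the formula of Ref. [4] and extends it through the saturation region. Theorem 2 proves the low-temperature conjecture and corrects the constant for the two leading particles. The idea of viewing saturation as an absorbing wall is familiar [8]. Here the absorption is kept exact, and a sum rule fixes the constants.

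Section 2 sets up the equations. Section 3 derives the gap distribution and Section 4 treats ancestry. Section 5, the only part that is not rigorous, computes the first correction. Open questions are collected at the end.

## 2 Equations for the gap distribution

### 2.1 Evolution equations

All rapidities are multiplied by $\bar\alpha=\alpha_sN_c/\pi$, and $\tilde y_0=y-y_0$. A dipole of size $r$ has position $x=\ln(4/r^2Q_A^2)$. It splits at the rate $dp=\frac{d^2r'}{2\pi}\frac{r^2}{r'^2(r-r')^2}$ into daughters at $x+\epsilon_1$ and $x+\epsilon_2$. With the notation $F_k=F(x+\epsilon_k)$, the Balitsky-Kovchegov equation [9] reads

$$\partial_yS=B[S]\equiv\int dp\,(S_1S_2-S),\qquad S(0,x)=\exp(-e^{-\beta x}).\tag{1}$$

The usual Gaussian initial condition is $\beta=1$, and $\beta=\infty$ denotes a step. We set $T=1-S$, so that $\sigma_{\rm tot}=2T$.

The solution with initial datum $F$ is $\Phi_y[F](x)=\mathbb E\prod_iF(x+\ell_i)$, where the $\ell_i$ are the displacements of the dipoles present at rapidity $y$. This cascade is a branching Lévy process [10], with $\mathbb E\sum_ie^{-\lambda\ell_i}=e^{y\chi(\lambda)}$ and $\chi(\lambda)=2\psi(1)-\psi(\lambda)-\psi(1-\lambda)$. Let $\gamma\simeq0.63$ solve $\chi(\gamma)=\gamma\chi'(\gamma)$, and put $v=\chi'(\gamma)$ and $\chi''=\chi''(\gamma)$. We assume $\beta>\gamma$. Power counting gives

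$$\int dp\,e^{-\lambda_1\epsilon_1-\lambda_2\epsilon_2}<\infty\qquad\text{for }\lambda_1,\lambda_2>0,\ \lambda_1+\lambda_2<1.\tag{2}$$

Branching Brownian motion (BBM) is treated in parallel. There $dp$ is the unit mass at $\epsilon_1=\epsilon_2=0$, and $\partial_x^2$ is added to the evolution operators. Then $\chi(\lambda)=1+\lambda^2$, $\gamma=1$, and (2) holds for all exponents.

We shall need the linear equation in a background $0\le\mathcal E(y,x)\le1$,

$$\partial_yD=L_{\mathcal E}D\equiv\int dp\,(D_1\mathcal E_2+\mathcal E_1D_2-D).\tag{3}$$

A variation of a solution of (1) obeys (3) with $\mathcal E$ equal to that solution. The difference of two solutions obeys (3) with $\mathcal E$ equal to their mean.

The cross section for a gap of at least $y_0$ is $1-2S+S_{\rm in}$, where $S_{\rm in}(y,x;y_0)=\Phi_{\tilde y_0}[S(y_0)^2](x)$ [1]. Hence $d\sigma_{\rm diff}/dy_0=-\partial_{y_0}S_{\rm in}$ solves (3) with $\mathcal E=S_{\rm in}$. Its value at $y=y_0$ is

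$$J=B[S^2]-2S\,B[S]=\int dp\,(S_1S_2-S)^2 .\tag{4}$$

The linear equation and the source (4) also appear in Ref. [5].

### 2.2 The traveling wave

Define

$$m(y)=vy-\frac{3}{2\gamma}\ln(1+y),\qquad z=x-m(y),\qquad \Pi=\frac{1}{\sqrt{2\pi\chi''}}\left[\frac{y}{y_0\,\tilde y_0}\right]^{3/2}.$$

Up to a constant, $z=\ln 1/r^2Q_s^2(y)$. We write $\langle z\rangle=1+|z|$ and $z_\pm=\max(\pm z,0)$. The positive constants $c,C$ may change from line to line.

We use one published result on the nonlinear problem. Consider a non-lattice branching random walk that never dies out, possibly with infinitely many offspring. Suppose that its first-generation positions $V$ obey

- $\mathbb E\sum e^{-V}=1$, $\mathbb E\sum Ve^{-V}=0$ and $\mathbb E\sum V^2e^{-V}<\infty$;
- $\mathbb E[\sum(1+V_+)e^{-V}]^{1+\eta}<\infty$ for some $\eta>0$.

Let $\Sigma_n$ be the $\ell^b$ norm of the family $n^{3/2}e^{-V}$ in generation $n$, with $1<b\le\infty$. Then $\mathbb P(\Sigma_n>e^w)\le C\langle w\rangle e^{-w}$. Moreover $\mathbb E\exp[-(e^{-w}\Sigma_n)^b]\to\mathbb E\exp(-Ze^{-w})$ for a random variable $0<Z<\infty$ depending on $b$. These statements follow from Theorem 1.1 of Ref. [11], and from Propositions 2.1, 2.2 and Theorem 2.3 of Ref. [12].

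The cascade sampled at equally spaced rapidities satisfies the hypotheses, with $V=\gamma(\ell_i+vy)$. The first three follow from the definitions of $\gamma$ and $v$. For the last one, take $\lambda$ near $\gamma$ and $\eta$ small. The spinal decomposition [10], Jensen's inequality conditionally on the spine, and the subadditivity of $u^\eta$ give

$$\mathbb E\Big(\sum_ie^{-\lambda\ell_i}\Big)^{1+\eta}\le C\Big(1+\int dp\,e^{-\lambda\epsilon_1-\lambda\eta\epsilon_2}\Big)<\infty .$$

We conclude that

$$S(y,m(y)+z)\to W(z)=\mathbb E\exp(-Ze^{-\gamma z}),\qquad T\le C\langle z\rangle e^{-\gamma z},\tag{5}$$

at first along every grid $2^{-k}\mathbb N$. The bound extends to all $y$ because $1-\Phi_s[F]\le\mathbb E\sum_i[1-F(x+\ell_i)]$. Dominated convergence and continuity in $s$ then give $\Phi_s[W]=W(\cdot-vs)$, and convergence along all real $y$. By monotonicity, the convergence is uniform in $z$.

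We also need the tail of $W$. Conjugating the linear evolution by $e^{\gamma(x-vy)}$ gives the operator

$$\mathcal Gu=vu'+\int d\nu\,(u_1-u),\qquad d\nu=2e^{-\gamma\epsilon_1}dp .$$

It generates a centered Lévy process $\xi$ of variance $\chi''$ per unit time, whose jump density is $e^{-\gamma\epsilon}/|1-e^{-\epsilon}|$. For BBM, $\mathcal G=\partial^2$.

The function $f=e^{\gamma z}(1-W)$ solves

$$\mathcal Gf=N\equiv e^{\gamma z}\int dp\,(1-W_1)(1-W_2).$$

By (5), $1-W\le C_\lambda e^{-\lambda z}$ on the whole line for $0<\lambda<\gamma$. Choosing $2\lambda$ just above and just below $\gamma$ in (2) gives $N\le Ce^{-c|z|}$. The formula for $W$ implies $|W^{(n)}|\le C_n(1-W)$, so $N$ is a Schwartz function.

The symbol $\chi(\gamma-ik)-v(\gamma-ik)$ of $\mathcal G$ vanishes only at $k=0$, where it behaves as $-\chi''k^2/2$, and its real part tends to $-\infty$. By Fourier transformation, $f''$ is therefore a Schwartz function, with integral $c_W=2\int N/\chi''>0$. Since $f$ and $f'$ vanish at $-\infty$,

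$$f=c_Wz+\text{const}+o(1),\qquad f'\to c_W,\qquad f''\to0\qquad(z\to+\infty).\tag{6}$$

## 3 Scattering as an absorbed walk

### 3.1 Survival estimates

Consider (3) on the interval $[y_0,y]$, of length $t=\tilde y_0$, with $y_0\ge1$. Put $j(z)=e^{\gamma z}D(y_0,m(y_0)+z)$. The Feynman-Kac formula gives

$$e^{\gamma z}D(y,m(y)+z)=\Big(\frac{1+y}{1+y_0}\Big)^{3/2}\int dz'\,q(z,z')\,j(z').\tag{7}$$

Here $q(z,\cdot)$ is the density at time $t$ of a killed walk

$$X_s=z+\xi_s+\frac{3}{2\gamma}\ln\frac{1+y-s}{1+y}.$$

Splittings occur at the rate $d\nu$. At each one the walk jumps by $\epsilon_1$ and leaves a sibling at $X_{s^-}+\epsilon_2$, measured from $m(y-s)$. It is then killed with probability $1-\mathcal E$, evaluated at the sibling and at rapidity $y-s$. We call $\tau$ the killing time and $X_\tau$ the position just after that jump.

By time reversal, $q(\cdot,z')$ is the density of a dual walk $\hat X$ started from the lower end of the interval. It is driven by $-\xi$ and leaves siblings at $\hat X_{s^-}-\epsilon_1+\epsilon_2$. For $s\le t/2$, the logarithm adds to either walk a drift $b(s)$ with $|b(s)|\le C/(1+s)$. For $X$ we even have $|b|\le C/t$.

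Our backgrounds will satisfy, at each rapidity and with uniform constants,

$$1-\mathcal E\ge c\ \text{ for }z\le-1/c,\qquad 1-\mathcal E\le Ce^{-cz}.\tag{8}$$

The lemmas below also apply when $m(y)$ is replaced by $vy$, in which case $b=0$.

**Lemma 1.** *Assume (8). For either walk started at $z$, and for $s\le t/2$,*

$$\mathbb P(\tau>s)\le\frac{C\langle z\rangle}{\sqrt{1+s}},\qquad \mathbb E|X_{s\wedge\tau}|\le C\langle z\rangle,$$

$$\mathbb E\sup_{u\le s\wedge\tau}(X_u)_-^2\le C(1+z_-^2),\qquad \mathbb E[X_\tau^2;\tau\le s]\le C(\langle z\rangle+z_-^2).$$

*For $t\ge3$, $q(z,z')\le C\langle z\rangle\langle z'\rangle t^{-3/2}$.*

*Proof.* Start a trial of unit duration at the first time when $X\le0$. After each trial, start the next one as soon as $X\le0$. With probability bounded below, a trial produces a sibling below $-1/c$. So it kills the walk with conditional probability at least some $c'>0$.

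The oscillation of $X$ during a trial has a bounded second moment. So has the undershoot below $0$ at its start, because the jump density multiplied by $e^{(1-\gamma)|\epsilon|}$ decreases with $|\epsilon|$ on each half-line. The $L^2$ norm of $\sup X_-$ is thus at most $z_-+C\sum_k(1-c')^{k/2}$. This is the third bound.

Put $A(u)=\langle z\rangle+\int_0^u|b(s')|\,\mathbb P(\tau>s')\,ds'$. Optional stopping and the third bound give $\mathbb E|X_{u\wedge\tau}|\le CA(u)$.

Next, let $\varphi(w)=w+1-\sqrt{1+w^2}$, so that $\varphi(0)=0$, $0<\varphi'<2$ and $\varphi''=-(1+w^2)^{-3/2}$. For $s\ge1$, the generator of $\pm\xi$ maps $\sqrt s\,\varphi(w/\sqrt s)$ to a function below $-cs^{-1/2}\langle w/\sqrt s\rangle^{-3}$. Dynkin's formula yields

$$\int_0^u ds'\,\mathbb E\big[\langle X_{s'}/\sqrt s\rangle^{-3};\tau>s'\big]\le C\sqrt s\,A(u).\tag{9}$$

Take $u=s$ and use $1\le8\langle w\rangle^{-3}+|w|$. This gives $s\,\mathbb P(\tau>s)\le C\sqrt s\,A(s)$. Trivially $A(s)\le\langle z\rangle+C\ln(1+s)$. Inserting the resulting survival bound in the definition of $A$ gives $A\le C\langle z\rangle$, which proves the first two bounds.

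The killing rate at position $w$, weighted by $(X_\tau)_+^2$, is at most $Ce^{-c|w|}$. This follows from (2) and (8) for $w\ge0$, and from the exponential tails of the jumps for $w<0$. Equation (9) with $s=1$ then gives the fourth bound.

Finally, $\operatorname{Re}\chi(\gamma+ik)\simeq-2\ln|k|$ at large $k$. Hence, for $s\ge1$, $\xi_s$ has a density bounded by $C/\sqrt s$, and this density obeys the uniform local central limit theorem. Cut the interval in three equal parts. Using the survival bounds for $X$ and $\hat X$ on the outer parts, and the free density on the middle one, gives the bound on $q$. ∎

The cut in three parts is standard for walks with a hard wall, see e.g. Ref. [13].

**Lemma 2.** *For dipoles, if in addition $\mathcal E\le S$ and $t$ is large, then $q(z,z')\le Ce^{z}\langle z'\rangle t^{-3/2}$ for $z\le0$.*

*Proof.* Let $z=-L$ with $L$ large. We first bound $S$ by following the larger daughter during a fixed rapidity $\Theta$. Its jumps are at most $\ln4$, so it rises above $-L/2$ with probability $O(e^{-kL})$ for every $k$. While it stays below that level, it emits siblings with $\ln4\le\epsilon_2\le L/4$ at a rate at least $cL$. By (5), each of them contributes a factor $S\le1/2$. Hence $S\le O(e^{-kL})+e^{-c\Theta L/2}$. Taking $\Theta$ large gives $S=O(e^{-8L})$ at all large rapidities.

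The same argument bounds $\mathbb P(\tau>\Theta)$ for $X$, except that $X$ can also make jumps larger than $\ln4$. These occur at a finite rate and have $\epsilon_2\le\ln4$. Such a jump from below $-L/2$ is therefore survived with probability $O(e^{-4L})$. It follows that $\mathbb P(\tau>\Theta)\le Ce^{-4L}$.

By the Cauchy-Schwarz inequality, $\mathbb E[\langle X_\Theta\rangle;\tau>\Theta]\le Ce^{-L}$. Apply Lemma 1 to the rest of the interval. ∎

### 3.2 Long intervals and a sum rule

Let $t\to\infty$ along a sequence of intervals and backgrounds obeying (8). Suppose that, at each fixed distance $s$ from either end, the drift converges and the background converges locally uniformly in $z$ to a continuous function. With the limiting data at the upper end, define

$$h(z)=\lim_{s\to\infty}\mathbb E_z[X_s;\tau>s]=z-\mathbb E_zX_\tau+\int_0^\infty b(s)\,\mathbb P_z(\tau>s)\,ds .$$

Define $\hat h$ in the same way at the lower end. By Lemma 1, both functions exist, are nonnegative, and equal $z+O(\sqrt z)$ at large $z$.

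**Lemma 3.** *Fix $z'$. If $z$ converges, or if $z\to+\infty$ with $z=O(\sqrt t)$, then*

$$q(z,z')=\frac{2\,t^{-3/2}}{\chi''\sqrt{2\pi\chi''}}\Big[h(z)\,\hat h(z')\,e^{-z^2/2\chi''t}+o(\langle z\rangle)\Big].$$

*Proof.* Passing to a subsequence, assume $z/\sqrt t\to\omega$ and $h(z)/\langle z\rangle\to k$. Let $n_\theta$ be the centered Gaussian density of variance $\chi''\theta$. For $w>0$ put

$$\rho_{\theta,\omega}(w)=\frac{n_\theta(w-\omega)-n_\theta(w+\omega)}{\omega},$$

extended by continuity to $\omega=0$ and by zero to $w\le0$. For $0<\theta\le1/2$, let $\varrho^t_\theta$ be the density of $X_{\theta t}/\sqrt t$ on $\{\tau>\theta t\}$, multiplied by $\sqrt t/\langle z\rangle$. By Lemma 1, these densities are bounded and tight for fixed $\theta$, and their mass on $w<0$ tends to zero.

*Weak limit.* For an odd function $F\in C_c^\infty$, set $G(s,w)=\sqrt t\,(n_{\theta-s/t}*F)(w/\sqrt t)$. Then $|G|\le C|w|$ and $|\partial_wG|\le C$, and Taylor's formula gives $|(\partial_s+\mathcal G)G|\le C/t$. Dynkin's formula between $s_0$ and $\theta t$ yields

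$$\Big|\langle z\rangle\!\int\! F\varrho^t_\theta-\mathbb E[G(s_0,X_{s_0});\tau>s_0]\Big|\le C\,\mathbb E[|X_\tau|;s_0<\tau\le\theta t]+C\!\int_{s_0}^{\theta t}\!\Big(|b|+\frac1t\Big)\mathbb P(\tau>s)\,ds .$$

If $z$ is bounded, the right-hand side is $O(s_0^{-1/4}+t^{-1/2})$ by Lemma 1 and the Cauchy-Schwarz inequality. Also $G(s_0,w)\to w\int F\rho_{\theta,0}$. Let $t\to\infty$ and then $s_0\to\infty$.

If $z\to\infty$, take $s_0=0$. The right-hand side is $O(\sqrt z+z/\sqrt t)=o(z)$, and $G(0,z)/z\to\int F\rho_{\theta,\omega}$.

In both cases $\varrho^t_\theta\to k\rho_{\theta,\omega}$ weakly.

*Strong limit.* Drop the killing between the times $(\frac12-\eta)t$ and $t/2$. The local central limit theorem gives

$$\limsup\varrho^t_{1/2}(w)\le k\,(\rho_{1/2-\eta,\omega}*n_\eta)(w),$$

and the right-hand side tends to $k\rho_{1/2,\omega}(w)$ as $\eta\to0$. So the positive part of $\varrho^t_{1/2}-k\rho_{1/2,\omega}$ tends to zero in $L^1$. The total masses converge, hence the whole difference tends to zero in $L^1$.

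The same holds for the dual density $\hat\varrho^t_{1/2}$. Joining the two walks at the midpoint gives

$$q=\langle z\rangle\langle z'\rangle\,t^{-3/2}\int\varrho^t_{1/2}\,\hat\varrho^t_{1/2}.$$

Both factors are bounded and converge in $L^1$. The semigroup property of the Dirichlet heat kernel gives $\int\rho_{1/2,\omega}\,\rho_{1/2,0}=2n_1(\omega)/\chi''$, which completes the proof. ∎

Suppose now that $j\to j_\infty$ in $L^1(\langle z\rangle dz)$. Equation (7) and Lemmas 1 and 3 give

$$|D|\le C\,\Pi\,\langle z\rangle e^{-\gamma z},\tag{10}$$

$$D=\frac{2}{\chi''}\,\Pi\,e^{-\gamma z}\Big[M\,h(z)\,e^{-z^2/2\chi''\tilde y_0}+o(\langle z\rangle)\Big],\qquad M=\int\hat h\,j_\infty .\tag{11}$$

Equation (11) is written for $y_0\to\infty$. For $y_0=1$, it holds with $\Pi$ replaced by a positive constant.

The function $h$ is explicit when the limiting background is $W$. In that case $W'$ solves (3), so $H=e^{\gamma z}W'=\gamma f-f'$ satisfies $H(z)=\mathbb E_z[H(X_s);\tau>s]$. By (6), $H(w)-\gamma c_Ww=O(1+w_-)$. Letting $s\to\infty$ gives

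$$h(z)=\frac{e^{\gamma z}W'(z)}{\gamma c_W}.\tag{12}$$

In the same way, $h=f/c_W$ for the background $(1+W)/2$.

The function $\hat h$ is not explicit, but $M$ can be found without it.

**Lemma 4 (sum rule).** *Let $b=0$ and $j_\infty\ge0$. Let $u_s$ be the density of the limiting dual walk started from $j_\infty$. If $g=\int_0^\infty u_s\,ds$ is bounded and has a limit at $+\infty$, then*

$$M=\tfrac12\,\chi''\,g(+\infty).$$

*Proof.* Take a smooth function $F$ equal to $w$ for $w\le0$ and to $0$ for $w\ge1$. Put $F^L(w)=L+F(w-L)$. This function is bounded above, and Lemma 1 controls its negative part along the walk. Dynkin's formula therefore holds up to time $\tau$:

$$\int dz\,j_\infty(z)\big[F^L(z)-\mathbb E_zF^L(\hat X_\tau)\big]=-\int dw\,g(L+w)\,\hat{\mathcal G}F(w),$$

where $\hat{\mathcal G}$ generates $-\xi$. As $L\to\infty$, the left-hand side tends to $M$ by dominated convergence. The function $\hat{\mathcal G}F$ decays exponentially, and its integral is $\frac12\chi''\int F''=-\frac12\chi''$. ∎

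### 3.3 Cross sections at large rapidity

We return to dipoles with finite $\beta$, and set $a=(\ln2)/\gamma$.

*Total cross section.* The amplitude $T$ solves (3) with $\mathcal E=(1+S)/2$. Apply (11) from rapidity $1$, where $T\le C\min(1,e^{-\lambda x})$ for some $\lambda>\gamma$. The constant is fixed by (5), and we find

$$T=(1+o(1))\,[1-W(z)]\,e^{-z^2/2\chi''y}.\tag{13}$$

*Source.* The inequality $ue^{-u}\le1-e^{-u}$ gives $0\le\partial_xS\le\beta T$. Hence, for $0<\lambda<1/2$,

$$|S_1S_2-S|\le T_2+|S_1-S|\le Ce^{-\lambda z}\big(e^{-\lambda\epsilon_2}+|e^{-\lambda\epsilon_1}-1|\big).$$

By symmetry, (4) may be restricted to $\epsilon_1<\epsilon_2$, where the last bracket is square integrable. Taking $2\lambda$ on either side of $\gamma$ gives $j=e^{\gamma z}J\le Ce^{-c|z|}$. By dominated convergence, $j$ tends in $L^1(\langle z\rangle dz)$ to

$$j_\infty=e^{\gamma z}\int dp\,(W_1W_2-W)^2 .$$

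Jensen's inequality and monotonicity give $S^2\le S_{\rm in}\le S$. Thus (8) holds, and so does (10).

*Lower end.* At distance $s$ from $y_0$, the background tends to $U(s,z)=\Phi_s[W^2](z+vs)$. The difference $W(z-a)-U(s,z)$ solves (3) in the frame of velocity $v$. Its weighted initial value is

$$g(z)=e^{\gamma z}\big[W(z-a)-W(z)^2\big]=2f(z)-2f(z-a)-e^{-\gamma z}f(z)^2 .$$

By (6), $g$ is bounded and $g(+\infty)=2ac_W$. The weighted difference at time $s$ is then at most $\|g\|_\infty\,\mathbb P(\tau>s)$. So $U(s,z)\to W(z-a)$ as $s\to\infty$.

Since $B[W]=-vW'$, the function $u_s=e^{\gamma z}\partial_sU$ is the weighted solution of (3) in the background $U$ with initial value $j_\infty$. Its integral over $s$ is $g$. Lemma 4 gives

$$M=\chi''\,a\,c_W .$$

*Upper end.* Integrate (10) over the gap size from $y_0$ to $y-s$. At fixed $z$,

$$\big|S_{\rm in}(y,x;y_0)-S_{\rm in}(y,x;y-s)\big|\le C\,(y_0^{-1/2}+s^{-1/2}).$$

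For fixed $s$, $S_{\rm in}(y,x;y-s)\to U(s,z)$. Letting $s\to\infty$ afterwards shows that $S_{\rm in}\to W(z-a)$ when $y_0,\tilde y_0\to\infty$. The same is true at any fixed distance from the upper end. Shifting (12) by $a$ gives

$$h(z)=\frac{e^{\gamma z}W'(z-a)}{2\gamma c_W}.$$

We insert $M$ and $h$ in (11). The error is a relative one, because $W'(z-a)\ge c\langle z\rangle e^{-\gamma z}$ when $z$ is bounded below. Integration over $x$ is allowed by (10) and Lemma 2, since $\gamma<1$. We have proved the following.

**Theorem 1.** *Let $\gamma<\beta<\infty$, and let $y_0$ and $\tilde y_0$ tend to infinity at arbitrary relative rates. For every $K$, uniformly in $-K\le z\le K\sqrt{\tilde y_0}$,*

$$\frac{d\sigma_{\rm diff}}{dy_0}=(1+o(1))\,\frac{\ln2}{\gamma^2}\,\Pi\;W'\Big(z-\frac{\ln2}{\gamma}\Big)\,e^{-z^2/2\chi''\tilde y_0},\tag{14}$$

$$\frac{1}{\sigma_{\rm tot}}\frac{d\sigma_{\rm diff}}{dy_0}=(1+o(1))\,\frac{\ln2}{\gamma}\,\Pi\,R(z)\,\exp\Big(-\frac{z^2y_0}{2\chi''y\tilde y_0}\Big),\qquad R(z)=\frac{W'(z-a)}{2\gamma\,[1-W(z)]}.\tag{15}$$

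*Moreover,*

$$\int\frac{dr^2}{r^2}\,\frac{d\sigma_{\rm diff}}{dy_0}=(1+o(1))\,\frac{\ln2}{\gamma^2}\,\Pi .\tag{16}$$

By (5) and (6), $0<R<1$, $R(+\infty)=1$ and $R(-\infty)=0$. For $1\ll z\ll\sqrt y$, Eq. (15) reduces to the formula of Ref. [4]. For $z$ of order one, where the scattering is strong, the dependence on $y_0$ is unchanged. The whole effect of saturation is then the factor $R(z)$, which is determined by the elastic amplitude. The integrated form (16) does not depend on the shape of that amplitude.

## 4 Ancestry of the extreme particles

Consider dipoles or BBM at time $y$, and choose two particles in one of two ways.

- For finite $\beta$, draw them independently with weights proportional to $e^{-\beta\ell_i}$. Set $P=\partial_xS/\beta$.
- For the step initial condition, take the two particles of smallest $\ell_i$, that is, the two largest dipoles. Let $P^{(n)}(y,x)$ be the probability that exactly $n$ particles have $x+\ell_i<0$, and set $P=P^{(1)}$.

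Let $p(y_0)$ be the probability density that their last common ancestor split at time $y-y_0$. In both cases,

$$p(y_0)=\int dx\,D(y,x),\qquad \partial_yD=L_SD,\qquad D(y_0)=2\int dp\,(\partial_xS)_1\,P_2 .\tag{17}$$

To see this in the first case, write the probability of the pair $(i,k)$ as

$$\beta\int dx\;e^{-\beta(x+\ell_i)}\,e^{-\beta(x+\ell_k)}\exp\Big(-\sum_ne^{-\beta(x+\ell_n)}\Big).$$

Each daughter of the common ancestor contributes $\partial_xS/\beta$, and every other particle alive at the splitting contributes $S$.

In the second case, let $-x$ be the displacement of the second particle. One daughter has its leading descendant at $-x$, which gives $\partial_xS$. The other has exactly one descendant ahead of that point, which gives $P$. All other particles have none, which gives factors $S$.

*Limit of the source.* Both $\partial_xS$ and $P$ solve (3) with $\mathcal E=S$. Equations (10)–(12), applied from rapidity $1$, show that they are $O(\langle z\rangle e^{-\gamma z})$ and converge to multiples of $W'$. In view of (5),

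$$\partial_xS\to W',\qquad P\to\kappa\,W'$$

for some constant $\kappa$. They are also uniformly bounded at large $y$. Indeed $P\le1$, and $\partial_xS$ is bounded by Lemma 2 for dipoles and by parabolic regularity for BBM. Using (2) as for $N$, we get $j\le Ce^{-c|z|}$ and

$$j_\infty=2\kappa\,e^{\gamma z}\int dp\,W_1'W_2' .$$

*Sum rule.* Differentiating $B[W]+vW'=0$ once and twice gives

$$(L_W+v\partial_z)(W''+\gamma W')=-2\int dp\,W_1'W_2' .$$

So the killed generator maps

$$g=\kappa\,e^{\gamma z}(W''+\gamma W')=\kappa\,(\gamma f'-f'')$$

to $-j_\infty$. Since $g$ is bounded and the survival probability tends to zero, $g=\int_0^\infty u_s\,ds$. Lemma 4 and (6) give $M=\frac12\chi''\kappa\gamma c_W$. By (11) and (12), $D/\Pi\to\kappa W'(z)$.

*Integration over $x$.* The right tail is controlled by (10). For dipoles, the left tail is controlled by Lemma 2.

For BBM, put $I=\int e^{-\eta z}D\,dz$ with $\eta$ small. For $K$ large,

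$$\dot I=\int(\eta^2+\eta\dot m+2S-1)\,e^{-\eta z}D\,dz\le-\tfrac12I+C\int_{-K}^\infty D\,dz .$$

The same inequality holds with $\partial_xS$ in place of $D$, and shows that $\int e^{-\eta z}\partial_xS\,dz$ is bounded. Since $D\le2\partial_xS$, $I$ is bounded too. The inequality and (10) then give $I(y)\le C\Pi$, which controls the left tail.

In both models, therefore, $p/\Pi\to\kappa$.

*Value of $\kappa$.* For finite $\beta$, $\kappa=1/\beta$.

For the step, $S$ and $S+P$ are the distribution functions of $-\ell$ for the first and the second particle. Their limits are $W$ and $W+\kappa W'$. The distance between the two particles has a limiting law [12], and its mean $\bar d$ is the integral of the difference of these limits. Hence $\kappa=\bar d$.

Equation (11) expresses $\kappa$ as a positive multiple of $\int\hat h\,e^{\gamma z}P^{(1)}$, evaluated at rapidity $1$. So $\kappa>0$. The function $P^{(2)}$ solves (3) with an additional nonnegative source, and it is positive at rapidity $1$. The same argument gives $\liminf P^{(2)}\ge\kappa_2W'$ with $\kappa_2>0$.

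Now $P^{(1)}+P^{(2)}\le T$, so $(\kappa+\kappa_2)W'\le1-W$. Letting $z\to\infty$ gives $\gamma(\kappa+\kappa_2)\le1$. We have proved the following.

**Theorem 2.** *For the dipole cascade and for BBM, as $y_0,\tilde y_0\to\infty$,*

$$p(y_0)=(1+o(1))\,\frac{\kappa}{\sqrt{2\pi\chi''}}\left[\frac{y}{y_0(y-y_0)}\right]^{3/2}.\tag{18}$$

*For Gibbs sampling with $\gamma<\beta<\infty$, $\kappa=1/\beta$. For the two leading particles, $\kappa=\bar d$, and $0<\bar d<1/\gamma$.*

The first case is Eq. (6) of Ref. [6], which is the low-temperature part of the conjecture recalled in Ref. [7].

The second case shows that the value $\kappa=1/\gamma$, proposed in Ref. [6] and quoted in Eq. (7) of Ref. [3], is too large. For BBM, Brunet and Derrida [14] measured a mean distance of about $0.496$, so the difference is close to a factor of two.

Comparing (16) with (18) makes the analogy of Refs. [2,3] exact. The gap distribution integrated over onium sizes is asymptotically $\ln2/(\gamma^2\bar d)$ times the ancestry distribution of the two largest dipoles.

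## 5 The first subleading term

We now compute the correction of relative order $y^{-1/2}$, at fixed $z$ and fixed $y_0/y$. This is a formal matched expansion, and we do not bound its remainder. It rests on two assumptions.

First, a front keeps the shape $W$ around its true position up to $o(y^{-1/2})$. For $S$, that position is [15]

$$m(y)+\mu(y),\qquad\mu(y)=-\frac{3}{\gamma^2}\sqrt{\frac{2\pi}{\chi''y}} .$$

Second, for a wall at rest, $q$ has no correction of relative order $t^{-1/2}$. This is expected because the leading singularity of its Laplace transform is a square-root branch point, which produces the powers $t^{-3/2},t^{-5/2},\dots$. Three effects remain.

*Position of $S_{\rm in}$.* Write $S_{\rm in}\simeq W(z-\mu(y)-a-\delta)$. Equation (14) gives $\partial_{y_0}\delta=\Pi\ln2/\gamma^2$. For $\tilde y_0\ll y$, $\delta$ must reduce to the $y$-independent shift of $U(\tilde y_0,\cdot)$. This fixes the integration constant:

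$$\delta=\frac{2\ln2}{\gamma^2\sqrt{2\pi\chi''}}\;\frac{y_0-\tilde y_0}{\sqrt{y\,y_0\,\tilde y_0}} .$$

*End points.* Measuring positions from the true fronts multiplies (7) by $e^{-\gamma[\mu(y)-\mu(y_0)+\delta]}$.

*Curvature of the wall.* On the scale $\sqrt y$, the surviving walk is a Brownian excursion. Its mean height at rapidity $u$ is

$$\bar X(u)=\sqrt{\frac{8\chi''(u-y_0)(y-u)}{\pi\tilde y_0}} .$$

We use Girsanov's formula, as is done for the front position in Ref. [16]. To first order, it changes $q$ by the relative amount

$$\frac1{\chi''}\int_{y_0}^ydu\;m''(u)\,\bar X(u)\simeq\frac3\gamma\sqrt{\frac{2\pi}{\chi''}}\;\frac{(\sqrt y-\sqrt{y_0})^2}{2\sqrt{y\,y_0\,\tilde y_0}} .$$

The early relaxation of $S_{\rm in}$ is already contained in $M$. The remaining motion of $\mu$ and $\delta$ contributes at order $\ln y/y$.

Collecting the three effects, we find

$$\frac{d\sigma_{\rm diff}}{dy_0}\simeq\frac{\ln2}{\gamma^2}\,\Pi\,(1+\mathcal C)\,e^{-\gamma\delta}\,W'\big(z-\mu(y)-a-\delta\big),\qquad p(y_0)\simeq\kappa\,\Pi\,(1+\mathcal C),\tag{19}$$

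$$\mathcal C=\frac3\gamma\sqrt{\frac{2\pi}{\chi''}}\left[\frac{(\sqrt y-\sqrt{y_0})^2}{2\sqrt{y\,y_0\,\tilde y_0}}+\frac1{\sqrt y}-\frac1{\sqrt{y_0}}\right].\tag{20}$$

There are two checks. For $\tilde y_0\ll y$, $\mathcal C$ vanishes, as it must when the source is built from an exact traveling wave. For $y\gg y_0$, the terms in $y^{-1/2}$ cancel in (20). This is required because $S_{\rm in}$ must then move like any other front, and it reproduces the known coefficient of $\mu(y)$.

Diffraction and ancestry thus share the correction $\mathcal C$, which breaks the symmetry between $y_0$ and $\tilde y_0$.

## 6 Outlook

On the mathematical side, a proof of (19) would require a rate of convergence in (5). The critical case $\beta=\gamma$ of the conjecture of Ref. [6] is not covered by our argument, because the weighted initial condition is then not integrable.

On the physical side, Eq. (14) ties high-mass diffraction to the slope of the elastic amplitude in the region where that amplitude is of order one. Our results hold at fixed coupling and asymptotic rapidities. A comparison with electron-ion data would need the running of the coupling and the convolution with the photon wave function.
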